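# A short proof of the sharp partition function bound for the attractive logarithmic gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgadino, Gvalani and Rosenzweig recently proved that the partition function of the attractive logarithmic gas on the torus is bounded uniformly in the number of particles, at every inverse temperature below the logarithmic Hardy–Littlewood–Sobolev constant. We give a short, self-contained proof of the full theorem. To bound the probability that the energy exceeds $m$, we cut the Fourier series of the kernel at a frequency exponentially large in $m$. The low frequencies are handled by integrating out one particle at a time, and the high frequencies by a single moment estimate.

## 1. Introduction

### The theorem

Let $d\ge2$, and give $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ its Lebesgue probability measure. The periodic logarithmic kernel $g$ has Fourier coefficients

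$$
\hat g(0)=0,\qquad \hat g(\xi)=\frac{2^{d-1}\pi^{d/2}\Gamma(d/2)}{(2\pi|\xi|)^d}\quad(\xi\in\mathbb Z^d\setminus\{0\}).
$$

It is even, is smooth away from the origin, and satisfies $g(x)=-\log|x|+O(1)$ near the origin.

Let $X_1,X_2,\dots$ be independent uniform points of $\mathbb T^d$. For an even function $f$, put

$$
S_N(f)=\sum_{1\le i<j\le N}f(X_i-X_j),\qquad H_N(f)=\frac{S_N(f)}N .
$$

The partition function of the attractive gas is $Z_{N,\beta}=\mathbb E\,e^{\beta H_N(g)}$.

**Theorem.** *Let $B\in(0,2d]$. Suppose that the logarithmic Hardy–Littlewood–Sobolev (log-HLS) inequality*

$$
\int\rho\log\rho\ \ge\ \frac B2\iint g(x-y)\,(\rho(x)-1)(\rho(y)-1)\,dx\,dy \tag{1}
$$

*holds for every smooth positive probability density $\rho$. Then for every $0\le\beta_0<B$,*

$$
\sup_{N\ge2}\ \sup_{0\le\beta\le\beta_0}Z_{N,\beta}\le C(d,B,\beta_0)<\infty .
$$

This is Theorem 2.1 of Delgadino, Gvalani and Rosenzweig [DGR]. They assume (1), together with absolute integrability of the energy, for all densities of finite entropy. Their hypotheses therefore imply the one above.

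### Previous results

The leading-order asymptotics of $\log Z_{N,\beta}$ for attractive logarithmic interactions go back to Caglioti, Lions, Marchioro and Pulvirenti [CLMP] and Kiessling [K]. In the present range, results of that type give $\log Z_{N,\beta}=o(N)$. Bounds uniform in $N$ were proved:

- for the repulsive logarithmic gas, by Grotto and Romito [GR] and by Delgadino and Gvalani [DG];
- for bounded kernels satisfying an inequality like (1), by Ren and Wang [RW];
- for the attractive logarithmic gas at small $\beta$, by Grotto [G] and by Delgadino, Gvalani and Rosenzweig [DGR0].

The only proof I know of the full range on the torus is the one in [DGR]. Wang and Zhao have announced a planar analogue [WZ, §1.4].

The difficulty is as follows. Split $g=K+R$ with a fixed smooth $K$. Hölder's inequality then calls for a bound on $\mathbb E\,e^{tH_N(R)}$ with $t$ large. But $R$ has the same singularity as $g$, so this expectation is infinite.

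The proof in [DGR] overcomes this by localizing in space. It constructs a compactly supported positive-definite cutoff, conditions on the occupation numbers of a grid, and removes an overcrowding event. It then recenters the kernel in each box and applies a decoupled estimate for centered arrays to the color classes of an edge coloring. The smooth part is treated with a second grid, an energy projection and a Gaussian integral.

### What is new

The contribution of this note is the proof, which needs none of the constructions in the preceding paragraph. We estimate the tail $\mathbb P(H_N(g)>m)$ using a plain Fourier cutoff at frequency $L\approx e^{4\eta m}$, where $\eta$ is small and fixed.

- The exponential moment of the low-frequency part is at most a fixed power of $L$, which is only $e^{O(\eta m)}$ (Lemma 1).
- For the high-frequency part we need only the $m$-th moment, which is finite. Since $\|R\|_2$ is exponentially small in $m$, a crude count of terms suffices (Lemma 2).

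Apart from the properties of $g$ listed above, the proof uses only the inequalities of Jensen, Hölder, Markov and Hausdorff–Young.

Several ingredients have precedents. Letting the cutoff depend on the level of the tail is Nelson's idea [N]. It was applied to the repulsive gas in [DG], where the regularized energy is controlled by a deterministic bound. Sorting a moment by the number of particles involved also appears in [DG, §3], and spanning-tree estimates are standard in cluster expansions. A bound of the same kind as Lemma 1 is obtained in [RW, Corollary 4 and Remark 3] through conditional entropies; we prove ours by a direct induction. The duality (4) and the crude bound (8) are classical and are also used in [DGR]. All of these steps are proved below.

## 2. The cutoff

For an integer $L\ge1$, set

$$
K_L(x)=\sum_{|\xi|_\infty\le L}\hat g(\xi)e^{2\pi i\xi\cdot x},\qquad R_L=g-K_L .
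$$

Both functions are real and even, have mean zero, and have nonnegative Fourier coefficients. There is a constant $A=A(d)$ such that

$$
K_L(0)\le A(1+\log L),\qquad \|R_L\|_p\le A\,p\,L^{-1/p}\quad(2\le p<\infty). \tag{2}
$$

Indeed, there are $O(n^{d-1})$ frequencies with $|\xi|_\infty=n$, and each has $\hat g(\xi)=O(n^{-d})$. This gives the first bound. For the second, the Hausdorff–Young inequality $\|f\|_p\le\|\hat f\|_{\ell^q}$, with $q=p/(p-1)$, gives

$$
\|R_L\|_p\le C_d\Big(\sum_{n>L}n^{-1-\frac d{p-1}}\Big)^{1/q}
\le C_d\Big(\frac{p-1}{d}\,L^{-\frac d{p-1}}\Big)^{1/q}\le C_d\,p\,L^{-d/p}.
$$

We will also use the following monotonicity. If $\mathbb EY=0$ and $0\le s<t$, then $\mathbb E\,e^{tY}\ge1$ by Jensen's inequality, and so

$$
\mathbb E\,e^{sY}\le(\mathbb E\,e^{tY})^{s/t}\le\mathbb E\,e^{tY}. \tag{3}
$$

## 3. Low frequencies

**Lemma 1.** *Let $0<b<B$ and $D=\frac B2\log\frac B{B-b}$. For all $N\ge2$ and $L\ge1$,*

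$$
\mathbb E\,e^{bH_N(K_L)}\le e^{DK_L(0)} .
$$

*Proof.* Write $K=K_L$ and $S_n=S_n(K)$. The symmetric form

$$
\langle\mu,\nu\rangle=\iint K(x-y)\,d\mu(x)\,d\nu(y)
$$

on finite signed measures is positive semidefinite, because $\hat K\ge0$. Since $\hat K\le\hat g$ and $\hat K(0)=0$, inequality (1) gives $\int\rho\log\rho\ge\frac B2\langle\rho,\rho\rangle$.

Given a finite measure $\mu$, apply this to the smooth density $\rho=e^{K*\mu}/\int e^{K*\mu}$. We obtain

$$
\log\int e^{K*\mu}=\langle\mu,\rho\rangle-\int\rho\log\rho
\le\langle\mu,\rho\rangle-\frac B2\langle\rho,\rho\rangle
\le\frac{\langle\mu,\mu\rangle}{2B}, \tag{4}
$$

where the last step is $\langle\mu-B\rho,\mu-B\rho\rangle\ge0$.

Take $\mu=t\sum_{i\le n}\delta_{X_i}$ with $t>0$. Then

$$
tS_{n+1}=tS_n+(K*\mu)(X_{n+1}),\qquad \langle\mu,\mu\rangle=t^2\big(2S_n+nK(0)\big).
$$

Integrating out $X_{n+1}$ by (4) therefore gives

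$$
\mathbb E\,e^{tS_{n+1}}\le e^{t^2nK(0)/(2B)}\ \mathbb E\,e^{(t+t^2/B)S_n}. \tag{5}
$$

Put $t_n=B/(n+c)$, where $c=N(B-b)/b>0$, so that $t_N=b/N$. Then

$$
t_{n+1}+\frac{t_{n+1}^2}B=B\,\frac{n+c+2}{(n+c+1)^2}\le t_n,
\qquad
\frac{n\,t_{n+1}^2}{2B}\le\frac B{2(n+c)} .
$$

Since $\mathbb ES_n=0$, inequalities (5) and (3) yield

$$
\log\mathbb E\,e^{t_{n+1}S_{n+1}}\le\frac{BK(0)}{2(n+c)}+\log\mathbb E\,e^{t_nS_n}.
$$

Sum over $1\le n<N$. The lemma follows, because $S_1=0$ and

$$
\sum_{n=1}^{N-1}\frac1{n+c}\le\log\frac{N+c}c=\log\frac B{B-b}.\qquad\square
$$

## 4. High frequencies

**Lemma 2.** *Let $0<\eta\le1$, let $m\ge2$ be an even integer, and let $L\ge e^{4\eta m}$. For all $N\ge2$,*

$$
\mathbb P\big(H_N(R_L)>\eta m\big)\le\left(\frac{24A}{\eta^4\min(\sqrt N,\,m)}\right)^m .
$$

*Proof.* Write $R=R_L$, and for a pair $e=\{i,j\}$ write $R_e=R(X_i-X_j)$. Expand

$$
\mathbb E\,S_N(R)^m=\sum_{e_1,\dots,e_m}\mathbb E\,[R_{e_1}\cdots R_{e_m}].
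$$

All these products are integrable by (2). View $(e_1,\dots,e_m)$ as a multigraph with $m$ edges, whose vertices are the $k$ indices that occur. If some vertex has degree one, the term vanishes, because $\int R=0$. In every other term all degrees are at least two, so $2\le k\le m$.

Choose a spanning tree in each component, and let $F$ be their union. Each component has at least two vertices, so $F$ has $f\ge k/2$ edges. Integrating out the leaves one at a time gives $\mathbb E\prod_{e\in F}R_e^2=\|R\|_2^{2f}$. Apply Cauchy–Schwarz, then Hölder's inequality to the $m-f$ edges outside $F$, and then (2):

$$
\mathbb E\,|R_{e_1}\cdots R_{e_m}|
\le\|R\|_2^{f}\,\|R\|_{2m}^{m-f}
\le(2Am)^mL^{-f/2}
\le(2Am)^me^{-\eta mk}.
$$

At most $\binom Nk k^{2m}\le N^kk^{2m}/k!$ terms have exactly $k$ vertices. Hence

$$
\mathbb E\,H_N(R)^m\le(2Am)^m\sum_{k=2}^m\frac1{k!}\Big(N^{\frac km-1}\,k^2e^{-\eta k}\Big)^m. \tag{6}
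$$

Since $e^x\ge x^3/6$, we have $k^2e^{-\eta k}\le6/(\eta^3k)$. The expression in large parentheses is thus at most $3/(\eta^3\sqrt N)$ when $2\le k\le m/2$, and at most $12/(\eta^3m)$ when $m/2<k\le m$. As $\sum_{k\ge2}1/k!<1$, inequality (6) gives

$$
\mathbb E\,H_N(R)^m\le\left(\frac{24Am}{\eta^3\min(\sqrt N,\,m)}\right)^m .
$$

Since $m$ is even, Markov's inequality finishes the proof. $\square$

## 5. Proof of the theorem

By (3), it suffices to bound $Z_{N,\beta_0}$. Put $b=(\beta_0+B)/2$, and let $D$ be as in Lemma 1. Choose $\eta\in(0,1)$ so small that

$$
\gamma:=b-\eta\,(b+4AD)>\beta_0 .
$$

Then choose an even integer $m_0\ge24Ae^b\eta^{-4}$. These constants depend only on $d$, $B$ and $\beta_0$.

**Case $N\ge m_0^2$.** For an even integer $m\ge m_0$, take $L=\lceil e^{4\eta m}\rceil$. By (2), $K_L(0)\le A(2+4\eta m)$. Lemma 1 with Markov's inequality, together with Lemma 2, gives

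$$
\begin{aligned}
\mathbb P\big(H_N(g)>m\big)
&\le\mathbb P\big(H_N(K_L)>(1-\eta)m\big)+\mathbb P\big(H_N(R_L)>\eta m\big)\\
&\le e^{-b(1-\eta)m+AD(2+4\eta m)}+e^{-bm}\\
&\le(e^{2AD}+1)\,e^{-\gamma m}.
\end{aligned} \tag{7}
$$

Split the expectation over the event $\{H_N(g)\le m_0\}$ and the events $\{m<H_N(g)\le m+2\}$ for even $m\ge m_0$. By (7),

$$
Z_{N,\beta_0}\le e^{\beta_0m_0}+(e^{2AD}+1)\sum_{\substack{m\ge m_0\\ m\text{ even}}}e^{\beta_0(m+2)-\gamma m}.
$$

The right side is independent of $N$, and it is finite because $\gamma>\beta_0$.

**Case $N<m_0^2$.** The energy $H_N(g)$ is the average over $i$ of $\frac12\sum_{j\ne i}g(X_i-X_j)$. Use convexity of the exponential, and then condition on $X_i$:

$$
Z_{N,\beta_0}\le\frac1N\sum_{i=1}^N\mathbb E\prod_{j\ne i}e^{\beta_0g(X_i-X_j)/2}
=\Big(\int e^{\beta_0g/2}\Big)^{N-1}. \tag{8}
$$

The integral is finite because $\beta_0/2<d$. This bounds the finitely many remaining values of $N$ and proves the theorem. $\blacksquare$

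## 6. The same proof on the sphere

This section is not needed for the theorem. Let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S^2\subset\mathbb R^3$. Let $G(x,y)=-\log|x-y|+c_0$, with $c_0$ chosen so that $G$ has mean zero in each variable. The sharp log-HLS inequality of Carlen–Loss [CL] and Beckner [Be] states that

$$
\int\rho\log\rho\,d\sigma\ge2\iint G(x,y)\,\rho(x)\rho(y)\,d\sigma(x)\,d\sigma(y)
$$

for probability densities $\rho$ of finite entropy. This is (1) with $B=4$.

**Proposition.** *If $X_1,X_2,\dots$ are independent with law $\sigma$, then for every $0\le\beta<4$,*

$$
\sup_{N\ge2}\ \mathbb E\exp\Big(\frac\beta N\sum_{i<j}G(X_i,X_j)\Big)<\infty .
$$

*Proof.* Besides (1) and the finiteness of the integral in (8), Sections 3–5 use only a splitting of the kernel as $K_L+R_L$ with the following properties:

- both parts are symmetric, positive semidefinite and of mean zero in each variable, and $K_L$ is smooth;
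- $K_L(x,x)$ and $\|R_L(x,\cdot)\|_p$ do not depend on $x$ and satisfy (2).

For fixed $x$, the variable $x\cdot y$ is uniform on $[-1,1]$ under $\sigma$. Let $a_n\ge0$ be its $n$-th moment. Since $|x-y|^2=2(1-x\cdot y)$,

$$
G(x,y)=\sum_{n\ge1}\frac{(x\cdot y)^n-a_n}{2n}.
$$

Let $K_L$ be the sum over $n\le L$, and let $R_L$ be the rest. Each numerator equals the inner product of $x^{\otimes n}-v_n$ and $y^{\otimes n}-v_n$, where $v_n=\int z^{\otimes n}d\sigma(z)$. It is therefore positive semidefinite and has mean zero. Its $L^p$ norm in $y$ is at most $2(np+1)^{-1/p}$. Hence

$$
K_L(x,x)\le1+\log L,\qquad\|R_L(x,\cdot)\|_p\le\sum_{n>L}n^{-1-1/p}\le p\,L^{-1/p},
$$

which is (2) with $A=1$. Finally, $\int e^{\beta G(x,y)/2}d\sigma(y)$ is independent of $x$ and finite for $\beta<4$. $\square$

Under stereographic projection, $\sigma$ becomes the density $1/(\pi(1+|z|^2)^2)$, and $G$ becomes the planar logarithmic kernel centered at this density. The proposition is therefore the uniform bound announced by Wang and Zhao [WZ, §1.4], whose threshold $8\pi$ corresponds to $4$ in our normalization. I claim no priority for that statement.
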